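\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\kk}{\mathbf k}
\newcommand{\vep}{\varepsilon}
\newcommand{\on}{\operatorname}

\begin{document}
\title[Seshadri constants of tangent sheaves]{Seshadri Constants of Tangent Sheaves on Singular and Non-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

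\begin{abstract}
Chang proved that a smooth projective toric variety $X$ with $\vep(T_X,p)>0$ at some point $p$ is a projective space. We remove the smoothness assumption, provided that the characteristic divides the multiplicity of no two-dimensional cone of the fan. Projectivity can be dropped if $p$ lies outside the dense torus, and otherwise it can be replaced by the existence of one numerically nontrivial nef line bundle. We then obtain the same conclusion for every normal proper variety with such a line bundle, when $p$ is a smooth point or an isolated singularity and $T_X$ is locally generated by integrable derivations. The last condition always holds in characteristic zero, and it cannot be omitted in any positive characteristic.
\end{abstract}
\maketitle

We work over an algebraically closed field $\kk$ of characteristic $\ell\geq 0$. Varieties are integral, points are closed, and toric varieties are normal. The letter $X$ denotes a normal proper variety of dimension $n\geq1$, and $T_X=(\Omega^1_X)^\vee$. Fulger and Murayama \cite{FM21} extended the Seshadri constant from nef line bundles to arbitrary coherent sheaves $\mc F$. Their constant is
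\begin{equation}\label{def}\tag{0.1}
\vep(\mc F,p)=\inf_{p\in C\subseteq X}\frac{\overline\mu_{\min}(\nu^*\mc F)}{\on{mult}_p(C)},
\end{equation}
where $C$ runs over the irreducible curves through $p$ and $\nu$ is the normalization of $C$. Here $\mu_{\min}(\mc G)$ is the least slope of a quotient of $\mc G$ of positive rank. One sets $\overline\mu_{\min}=\mu_{\min}$ if $\ell=0$, and $\overline\mu_{\min}(\mc G)=\lim_e\ell^{-e}\mu_{\min}((F^e)^*\mc G)$ if $\ell>0$, where $F$ is the Frobenius morphism. As in \cite{Cha22}, we take \eqref{def} as the definition also when $X$ is not projective.

By Mori's theorem \cite{Mor79}, the only smooth projective varieties with ample tangent bundle are the projective spaces. Fulger and Murayama proposed that positivity at one point is enough.

\begin{conjecture}[{\cite[Conjecture 4.9]{FM21}}]\label{conj}
A smooth projective variety $X$ with $\vep(T_X,p)>0$ for some $p\in X$ is isomorphic to $\mb P^n$.
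\end{conjecture}

They proved this for Fano varieties, for surfaces, and for general $p$ when $\ell=0$ \cite[Proposition 4.8 and Corollary 4.12]{FM21}. Chang proved it for toric varieties \cite[Theorem 0.2]{Cha22} and asked whether projectivity is needed there \cite[Question 3.6]{Cha22}. For other characterizations of $\mb P^n$ among smooth projective toric varieties, see \cite{Wu22,FS26}. For singular varieties, the closest result is that of Sieder \cite{Sie18}: a normal complex projective variety with ample tangent sheaf is $\mb P^n$.

Our aim is to treat positivity at one point on varieties that need be neither smooth nor projective. Call a toric variety \emph{tame} if $\ell$ divides the multiplicity of no two-dimensional cone of its fan. This holds if $\ell=0$, and also if the variety is smooth in codimension two. Call a line bundle \emph{nontrivial nef} if it is nef and not numerically trivial. Such a bundle exists as soon as $X$ has a nonconstant morphism to a projective variety.

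\begin{theorem}\label{thm1}
Let $X$ be a tame proper toric variety, not necessarily $\mb Q$-factorial, and suppose that $\vep(T_X,p)>0$ for some $p\in X$. If $p$ lies outside the dense torus, or if $X$ has a nontrivial nef line bundle, then $X\simeq\mb P^n$.
\end{theorem}

A derivation $\partial$ of a $\kk$-algebra $A$ is \emph{integrable} if there is a $\kk$-algebra homomorphism $A\to A[[s]]$ of the form $a\mapsto a+s\,\partial a+\cdots$; see \cite{Mat82}. We say that $T_X$ is \emph{locally generated by integrable derivations} if $X$ is covered by affine open sets $\on{Spec}A$ for which the integrable derivations generate the $A$-module $\on{Der}_\kk(A)$. This is always so when $\ell=0$, by means of $\exp(s\partial)$, and when $X$ is smooth, by infinitesimal lifting.

\begin{theorem}\label{thm2}
Let $X$ be a normal proper variety with a nontrivial nef line bundle. If $\ell>0$, assume that $T_X$ is locally generated by integrable derivations. If $\vep(T_X,p)>0$ for some $p$ which is a smooth point or an isolated singular point, then $X\simeq\mb P^n$.
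\end{theorem}

For smooth projective $X$ this is Conjecture~\ref{conj}, and in that case our argument is essentially Mori's. The additional work concerns curves that meet the singular locus and curves on which the nef bundle has degree zero. We also extend Chang's formula \cite[Corollary 0.3]{Cha22}.

\begin{corollary}[= Proposition~\ref{formula}]
Let $X$ be a smooth proper toric variety with $n\geq2$ and invariant prime divisors $D_\rho$. If $p$ lies outside the dense torus, or if $X$ has a nontrivial nef line bundle, then $\vep(T_X,p)=\min_\rho\vep(D_\rho,p)$.
\end{corollary}

The assumptions made in positive characteristic cannot be deleted from either theorem.

\begin{example}[= Example~\ref{wild}]
If $\ell>0$, $n\geq 2$ and $q$ is a positive multiple of $\ell$, then the singular $n$-fold $X=\mb P(1,q-1,q,\dots,q)$ has $\vep(T_X,p)>0$ at every point $p$ of its dense torus.
\end{example}

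Theorem~\ref{thm1} contradicts \cite[Example 0.4]{Cha22}, where $\mb P(1,1,2,3)$ is offered as a singular counterexample. With the definition \eqref{def}, the Seshadri constant in that example is zero. We explain the discrepancy in Example~\ref{1123}; it does not affect Chang's main theorem.

Two cases are not settled here. One is that of varieties without a nontrivial nef line bundle, apart from the boundary points of toric varieties. Smooth toric varieties of this kind exist \cite{FP05}, so our answer to Chang's question is partial; see Proposition~\ref{remaining}. The other is that of a non-isolated singular point $p$ on a non-toric variety.

For Theorem~\ref{thm1} we restrict $T_X$ to orbits of one-parameter subgroups. This gives conditions on the Demazure roots of the cones, which force the fan to be that of $\mb P^n$. For Theorem~\ref{thm2} we study the rational curves through $p$ of least degree. Integrable derivations allow us to deform such a curve while it keeps meeting the singular locus, and bend-and-break then shows that it cannot meet that locus at all. A similar argument keeps it away from the curves of degree zero. It follows that $X$ is a smooth Fano variety.

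\section{A combinatorial obstruction}

The main results of this section are Proposition~\ref{obstruction} and Theorem~\ref{combinatoric}. For a nonconstant morphism $f\colon C\to X$ from a smooth projective curve, we write
\[
\mc E_f:=f^*T_X/\text{torsion}.
\]

\begin{lemma}\label{positive}
Suppose that $\vep(T_X,p)>0$ and $p\in f(C)$. Then $\deg\mc E_f>0$. If $C=\mb P^1$ or $\ell=0$, then $\mc E_f$ is ample.
\end{lemma}
\begin{proof}
Let $\nu$ be the normalization of $f(C)$. Then $\overline\mu_{\min}(\mc E_\nu)>0$, and $\mc E_f$ is the pullback of $\mc E_\nu$ by a finite map. Ampleness follows from the splitting of bundles on $\mb P^1$ in the first case, and from \cite{Har71} in the second.
\end{proof}

Our reference for toric geometry is \cite{CLS11}. The roots below are the affine version of those of Demazure \cite{Dem70}.

\begin{notation}
Let $N\simeq\mb Z^n$ and $M$ be dual lattices, let $\Delta$ be a complete fan in $N_\mb R$, and let $X=X(\Delta)$, with dense torus $T$.
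\begin{enumerate}
\item For $\sigma\in\Delta$, we write $O_\sigma$ for its orbit, $U_\sigma$ for its affine chart, and $G(\sigma)$ for the set of primitive generators of its rays. For $x\in N$, we write $\sigma(x)$ for the cone containing $x$ in its relative interior.
\item A \emph{root of $\sigma$ at $v\in G(\sigma)$} is an $m\in M$ with $\langle m,v\rangle=-1$ and $\langle m,u\rangle\geq0$ for all other $u\in G(\sigma)$.
\item $R(x)$ is the set of $v\in G(\sigma(x))$ such that $\langle m,x\rangle<0$ for some root $m$ of $\sigma(x)$ at $v$. If $\sigma(x)$ is smooth, then $R(x)=G(\sigma(x))$.
\item Let $\gamma\in\Delta$ be smooth and let $w$ be the sum of its generators. For $K\gg0$ the cone $\sigma_\gamma(x):=\sigma(x+Kw)$ is independent of $K$ and contains $\gamma$. We let $R_\gamma(x)$ be the set of $v\in G(\gamma)$ such that $\langle m,x\rangle<0$ for some root $m$ of $\sigma_\gamma(x)$ at $v$ that vanishes on $G(\gamma)\setminus\{v\}$.
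\end{enumerate}
\end{notation}

\begin{lemma}\label{roots}
Let $x\in N$ and let $\gamma\in\Delta$ be smooth.
\begin{enumerate}
\item We have $x-\sum_{v\in R(x)}v\in\sigma(x)$.
\item If $v\in R_\gamma(x)$, then every cone of $\Delta$ containing $x$ and $G(\gamma)\setminus\{v\}$ contains $v$.
\item If $R_\gamma(x)=G(\gamma)$, then $G(\gamma)\subseteq R(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=\sum_{u\in G(\sigma(x))}a_uu$ with $a_u>0$. A root $m$ showing that $v\in R(x)$ satisfies $-1\geq\langle m,x\rangle\geq-a_v$. This gives (1).

Next write $x=\sum_{u\in G(\sigma_\gamma(x))}a_uu$ with $a_u>0$ for $u\notin G(\gamma)$. The same estimate gives $a_v\geq1$ for $v\in R_\gamma(x)$. Hence $x+K(w-v)$ lies in the relative interior of $\sigma_\gamma(x)$ for $K\gg0$, which proves (2). In (3) all the $a_u$ are positive, so $\sigma(x)=\sigma_\gamma(x)$ and the claim follows.
\end{proof}

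By (1), $x$ is the sum of the elements of $R(x)$ and of at most one further nonzero lattice point of $\sigma(x)$. We call this the \emph{standard decomposition} of $x$.

For $u\in N\otimes\kk$, let $\partial_u$ be the derivation with $\partial_u\chi^m=\langle m,u\rangle\chi^m$.

\begin{lemma}\label{generators}
If $X$ is tame, then $\Gamma(U_\sigma,T_X)$ is spanned by the $\chi^m\partial_u$ with $m\in\sigma^\vee\cap M$, together with the $\chi^m\partial_v$ where $m$ is a root of $\sigma$ at $v$.
\end{lemma}
\begin{proof}
The module $\Gamma(U_\sigma,T_X)$ is $M$-graded. Since $T_X$ is reflexive, regularity can be tested on the charts $\mb A^1\times\mb G_m^{n-1}$ of the rays. So a nonzero field $\chi^m\partial_u$ is regular on $U_\sigma$ if and only if, for each $v\in G(\sigma)$, either $\langle m,v\rangle\geq0$, or $\langle m,v\rangle=-1$ and $u\in\kk v$.

Suppose that the second alternative occurs for at least two generators. The vertices of a polytope lying in an open half-space span a connected subgraph of its edge graph. Applying this to a cross-section of $\sigma$, we find two such generators that span a face of $\sigma$. They are proportional in $N\otimes\kk$, so $\ell$ divides the multiplicity of this face. This contradicts tameness.
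\end{proof}

\begin{proposition}\label{obstruction}
Suppose that $X$ is tame, $p\in O_\tau$ and $\vep(T_X,p)>0$.
\begin{enumerate}
\item If $0\neq x\in N$ and $\tau$ is $0$ or $\sigma(x)$, then $R(x)\cup R(-x)$ spans $N_\mb R$.
\item If $\gamma\in\Delta$ is smooth, $x\in N\setminus\on{span}\gamma$ and $\tau$ is $\gamma$ or $\sigma_\gamma(x)$, then $R_\gamma(x)\cup R_\gamma(-x)=G(\gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), put $\gamma=0$. Let $\lambda_x$ be the one-parameter subgroup given by $x$. For $y\in O_\gamma$, the map $t\mapsto\lambda_x(t)\cdot y$ extends to a nonconstant morphism $f\colon\mb P^1\to X$ with $f(0)\in O_{\sigma_+}$ and $f(\infty)\in O_{\sigma_-}$, where $\sigma_\pm=\sigma_\gamma(\pm x)$. As $T$ is transitive on $O_\tau$, we can choose $y$ so that $p\in f(\mb P^1)$. By Lemma~\ref{positive}, every invertible sheaf receiving a nonzero map from $f^*T_X$ has positive degree.

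(1) Otherwise some primitive $m_0\in M$ vanishes on $R(x)\cup R(-x)$. Contraction with $d\chi^{m_0}/\chi^{m_0}$ gives a nonzero map from $f^*T_X$ to the constant sheaf $\kk(t)$. It sends $\chi^m\partial_u$ to a constant multiple of $\langle m_0,u\rangle t^{\langle m,x\rangle}$. For the generators on $U_{\sigma_+}$ in Lemma~\ref{generators}, this function is regular at $0$, because the exponent is negative only when $u\in R(x)$. The same holds at $\infty$. We obtain a nonzero map $f^*T_X\to\mc O_{\mb P^1}$, a contradiction.

(2) Fix $v\in G(\gamma)$, and choose $m_0\in M$ with value $1$ on $v$ and $0$ on $G(\gamma)\setminus\{v\}$. The form $d\chi^{m_0}$ is regular and nowhere zero on $U_\gamma$. Contraction with it maps $f^*T_X$ onto an invertible subsheaf $\mc Q\subseteq\kk(t)$, which equals $\mc O$ on $\mb G_m$.

The image of $\chi^m\partial_u$ is the pullback of $\langle m_0,u\rangle\chi^{m+m_0}$. For a generator on $U_{\sigma_\pm}$, this is nonzero only when $m$ is a root at $v$ vanishing on $G(\gamma)\setminus\{v\}$, and it is then a constant multiple of $t^{\langle m+m_0,x\rangle}$. Let $m_+$ and $m_-$ be such roots whose images generate $\mc Q$ at $0$ and at $\infty$. Then
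\[
0<\deg\mc Q=-\langle m_+,x\rangle-\langle m_-,-x\rangle,
\]
so $v\in R_\gamma(x)\cup R_\gamma(-x)$.
\end{proof}

The next proof minimizes the degree of a relation, as Batyrev did for smooth projective fans \cite[Proposition 3.2]{Bat91}.

\begin{theorem}\label{combinatoric}
Suppose that $R(x)\cup R(-x)$ spans $N_\mb R$ for every nonzero $x\in N$. If $X(\Delta)$ has a nontrivial nef line bundle, then $X(\Delta)\simeq\mb P^n$.
\end{theorem}
\begin{proof}
The line bundle gives elements $m_\sigma\in M$, indexed by the maximal cones and not all equal, such that $\phi:=\max_\sigma m_\sigma$ agrees with $m_\sigma$ on $\sigma$. The function $\|x\|:=\phi(x)+\phi(-x)$ is a nonzero seminorm. It is integral on $N$, and its kernel is a rational subspace.

For $0\neq x\in N$, let $z_0,\dots,z_r$ be the terms of the standard decompositions of $x$ and of $-x$, taken together. They span $N_\mb R$, and
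\begin{equation}\label{norm}\tag{1.1}
\sum_jz_j=0,\qquad \|z_i\|=\phi(z_i)+\phi\Big(\sum_{j\neq i}z_j\Big)\leq\sum_j\phi(z_j)=\|x\|.
\end{equation}
If $\|x\|=0$, the seminorm would vanish identically. Hence it is a norm.

Now take $x$ of least norm among the nonzero lattice points. Then equality holds in \eqref{norm} for all $i$. Choose $m_i$ among the $m_\sigma$ with $\langle m_i,-z_i\rangle=\phi(-z_i)$. Since $m_i\leq\phi$, the two functions agree at each $z_j$ with $j\neq i$. By convexity they agree on
\[
C_i:=\on{Cone}(z_j\mid j\neq i).
\]
As $\|\cdot\|$ is a norm, $C_i$ contains no line. Therefore $\sum z_j=0$ is the only linear relation up to scale. Indeed, from any other we could subtract a multiple of this one and get a nonzero relation with nonnegative coefficients that omits some $z_i$.

Thus $r=n$, and the $C_i$ are the maximal cones of a complete simplicial fan. The $m_i$ are distinct, since $m_i=m_j$ with $i\neq j$ would give $\|x\|=\sum_h\langle m_i,z_h\rangle=0$. So the $C_i$ are exactly the maximal domains of linearity of $\phi$, and $\Delta$ subdivides their fan. In particular each $z_i$ spans a ray of $\Delta$. It has least norm, so it is primitive.

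Repeat the argument with $z_i$ in place of $x$. It shows that the terms of the standard decomposition of $-z_i$ generate a maximal domain of linearity with $-z_i$ in its interior. That domain is $C_i$, and so $C_i=\sigma(-z_i)\in\Delta$.

Finally, $R(-z_0)$ has at least $n-1$ elements, say $z_1,\dots,z_{n-1}$. A root of $C_0$ at $z_i$ which is negative on $-z_0=z_1+\dots+z_n$ vanishes on the other generators. Hence, in the basis $z_1,\dots,z_n$ of $N_\mb R$, the first $n-1$ coordinates of any lattice point are integers. So is the last, because $z_n$ is primitive. Thus $\Delta$ is the fan of $\mb P^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

At a boundary point we use no line bundle. The following criterion takes its place.

\begin{lemma}\label{recognition}
Let $v$ be the primitive generator of a ray of $\Delta$. Suppose that $-v=z_1+\dots+z_r$, where the $z_i\in N\cap\sigma(-v)$ span $N_\mb R$ and $v\in R(-z_i)$ for every $i$. Then $X(\Delta)\simeq\mb P^n$.
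\end{lemma}
\begin{proof}
Put $\sigma_0=\sigma(-v)$ and $\sigma_i=\sigma(-z_i)$. By Lemma~\ref{roots}(1), the point $\sum_{j\neq i}z_j=-z_i-v$ lies in the common face $\sigma_0\cap\sigma_i$. Hence so does each $z_j$ with $j\neq i$, whereas $v$ does not.

Let $m_i$ be a root of $\sigma_i$ at $v$ with $\langle m_i,z_i\rangle\geq1$. Then $\langle m_i,z_j\rangle\geq0$ for $j\neq i$, and $\sum_j\langle m_i,z_j\rangle=1$. So $\langle m_i,z_j\rangle=\delta_{ij}$, and the $z_i$ form a basis of $N$.

The cones $\sigma_0,\dots,\sigma_n$ contain the respective maximal cones of the fan of $\mb P^n$ on $v,z_1,\dots,z_n$. They are distinct by strong convexity, so their interiors are disjoint. The two fans therefore coincide.
\end{proof}

\begin{proposition}\label{smoothpoint}
If $X$ is a tame proper toric variety and $\vep(T_X,p)>0$, then $X$ is smooth at $p$.
\end{proposition}
\begin{proof}
Let $p\in O_\tau$. Call $v\in G(\tau)$ \emph{split} if some root of $\tau$ at $v$ vanishes on all other generators. If every generator is split, then $\tau$ is smooth. Suppose that this is not the case, so that $\dim\tau\geq2$. Let $x_0$ be the sum of the non-split generators and $x_1$ the sum of the split ones. Put $x=Kx_0+x_1$ with $K\geq1$, so that $\sigma(x)=\tau$.

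Let $v$ be non-split, let $\gamma$ be its ray, and let $m$ be a root of $\tau$ at $v$. Then $m$ is positive on some other non-split generator. Otherwise, by adding multiples of the roots that belong to the split generators, we would find that $v$ is split. Hence $\langle m,x_0\rangle\geq0$ and $\langle m,x\rangle\geq0$. This shows that $v\notin R_\gamma(x)$. By Proposition~\ref{obstruction}(2) and Lemma~\ref{roots}(3), we get $v\in R(-x)$.

Consequently $x_0\in\sigma(-Kx_0-x_1)$ for all $K\geq1$. For $K\gg0$ this cone is independent of $K$ and contains $-x_0$, which contradicts strong convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $p\in T$, combine Proposition~\ref{obstruction}(1) with Theorem~\ref{combinatoric}.

Suppose that $p\in O_\tau$ with $\tau\neq0$. By Proposition~\ref{smoothpoint}, $\tau$ is smooth. Let $G(\tau)=\{v_1,\dots,v_k\}$, let $w=v_1+\dots+v_k$, and let $\tau_i$ be the facet opposite to $v_i$. We have $R_{\tau_i}(v_i)=\emptyset$. So Proposition~\ref{obstruction}(2) and Lemma~\ref{roots}(3) give
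\begin{equation}\label{mutual}\tag{2.1}
v_j\in R(-v_i)\quad\text{for all }j\neq i.
\end{equation}
By Lemma~\ref{roots}(1), the cone $\sigma(-v_i)$ contains $-w$. It therefore contains $\tau_i$ and $\sigma(-w)$, and it does not contain $v_i$.

Let $-w=z_1+\dots+z_r$ be the standard decomposition. All the terms of
\[
-v_1=v_2+\dots+v_k+z_1+\dots+z_r
\]
lie in $\sigma(-v_1)$, and they span $N_\mb R$ by Proposition~\ref{obstruction}(1) for $x=w$. In view of \eqref{mutual} and Lemma~\ref{recognition}, it remains to prove that $v_1\in R(-z)$ for each $z=z_j$. Lemma~\ref{roots}(2), applied to the cones $\sigma(-v_i)$, shows that $R_\tau(z)=\emptyset$.

\noindent\textbf{Case 1}: $z\notin\on{span}\tau$. Then $R_\tau(-z)=G(\tau)$ by Proposition~\ref{obstruction}(2), and $v_1\in R(-z)$ by Lemma~\ref{roots}(3).

\noindent\textbf{Case 2}: $z=\sum a_iv_i$. Then $R_\tau(z)=\{v_i\mid a_i>0\}$, so all $a_i\leq0$. If $a_1=0$, then $\sigma(-v_1)$ would contain both $z$ and $-z$. Thus $a_1<0$, and $v_1\in R(-z)$ because $\tau$ is smooth.
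\end{proof}

\section{Proof of Theorem~\ref{thm2}}

In this section $X$ and $p$ are as in Theorem~\ref{thm2}, and $L$ is a nontrivial nef line bundle. The case $n=1$ is immediate, so let $n\geq2$. Let $\Sigma$ be the singular locus, with the scheme structure given by the $n$-th Fitting ideal of $\Omega^1_X$. Then $\dim\Sigma\leq n-2$, and no curve through $p$ lies in $\Sigma$.

For a smooth projective curve $C$, the functor $\on{Hom}(C,X)$ is an algebraic space locally of finite type \cite[\S6]{Art69}. We use it only near a given point, where it may be replaced by an \'etale neighborhood that is a scheme. All families will have an irreducible base.

The construction in the next lemma is modeled on the deformation of curves along a foliation \cite{Miy87,BM16}.

\begin{lemma}\label{deform}
Let $f\colon C\to X$ be nonconstant with $f(C)\not\subseteq\Sigma$, and let $D$ be a reduced divisor on $C$ disjoint from $f^{-1}(\Sigma)$. Let $H(f,D)\subseteq\on{Hom}(C,X)$ be the closed subspace of maps that agree with $f$ on $D$ and send each point of $f^{-1}(\Sigma)$ into $\Sigma$.
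\begin{enumerate}
\item We have $\dim_fH(f,D)\geq\chi(\mc E_f(-D))$.
\item If $b\notin D\cup f^{-1}(\Sigma)$ and $H^1(C,\mc E_f(-D-b))=0$, then $f$ belongs to a family in $H(f,D)$ on which evaluation at $b$ is dominant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial$ be an integrable derivation on an affine open set $V\subseteq X$, with a chosen homomorphism as in the definition. For an Artinian local $\kk$-algebra $\Lambda$ and $s\in\mathfrak m_\Lambda$, we get a $\Lambda$-automorphism $\varphi(s)$ of $V\times\on{Spec}\Lambda$ that is the identity on the closed fiber. It preserves $(\Sigma\cap V)\times\on{Spec}\Lambda$, because Fitting ideals commute with base change.

Cover $C$ by affine open sets $U_i$ such that each point of $f^{-1}(\Sigma)$ lies in only one of them. We can arrange that $f(U_i)$ lies in an affine open set carrying integrable derivations $\partial_1,\dots,\partial_n$ which give a basis of $\mc E_f|_{U_i}$. Let $\widehat{\mb A}^n=\on{Spf}\kk[[s_1,\dots,s_n]]$ and define
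\[
\Phi_i\colon U_i\times\widehat{\mb A}^n\to X,\qquad (c,s)\mapsto\varphi_1(s_1)\circ\dots\circ\varphi_n(s_n)(f(c)).
\]
Over $U_i\setminus f^{-1}(\Sigma)$ the $\partial_j$ form a basis of $f^*T_X$. There $(\on{pr}_1,\Phi_i)$ is an isomorphism onto the formal neighborhood of the graph of $f$ in $C\times X$. We use these isomorphisms to glue the $U_i\times\widehat{\mb A}^n$. The result is a formal scheme $\mathfrak Y$, formally smooth over $C$, with a morphism $\Phi\colon\mathfrak Y\to X$ and a zero section whose normal bundle is $\mc E_f$.

The deformations of this section that are trivial over $D$ are prorepresented by a complete local ring $A$. Their tangent space is $H^0(\mc E_f(-D))$. Across a small extension, local liftings exist and form a torsor under $\mc E_f(-D)$ tensored with the kernel, so the obstructions lie in $H^1(\mc E_f(-D))$. The usual count of generators and relations (see \cite{Mor79} or \cite[I.2]{Kol96}) gives $\dim A\geq\chi(\mc E_f(-D))$.

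By the first paragraph, composing with $\Phi$ gives deformations of $f$ inside $H(f,D)$, and hence a homomorphism $\widehat{\mc O}_{H(f,D),f}\to A$. The induced map of tangent spaces is injective, as one sees over $C\setminus f^{-1}(\Sigma)$. So the homomorphism is surjective, which proves (1).

In (2), $A$ is a power series ring, and evaluation at $b$ maps its tangent space onto the tangent space of $X$ at the smooth point $f(b)$. Thus $\mc O_{X,f(b)}\to A$ is injective. The kernel of $\mc O_{H(f,D),f}\to A$ is a prime ideal, and it defines the required family.
\end{proof}

If $f(c)=p$, we put $D_c=c$ when $p$ is smooth and $D_c=0$ when $p$ is singular. In both cases, all members of a family in $H(f,D_c)$ containing $f$ send $c$ to $p$. In the second case this holds because $p$ is isolated in $\Sigma$. We call $f\colon\mb P^1\to X$ \emph{based} if it is nonconstant and $f(0)=p$.

\begin{lemma}\label{exist}
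Based maps exist.
\end{lemma}
\begin{proof}
If $\ell>0$, we follow \cite{Mor79}. Let $\nu$ be the normalization of a curve through $p$, of genus $g$. Let $f\colon C\to X$ be its composite with the $e$-th $\kk$-linear Frobenius morphism, and let $f(c)=p$. By Lemma~\ref{positive},
\[
\chi(\mc E_f(-D_c))\geq\ell^e\deg\mc E_\nu-ng>0\quad\text{for }e\gg0.
\]
Lemma~\ref{deform} gives a nonconstant family $C\times B\dashrightarrow X$, with $B$ a smooth projective curve, that sends $\{c\}\times B$ to $p$. By the rigidity lemma it is undefined at some point of $\{c\}\times B$. Resolve it by blowing up points. The exceptional tree over that point is not contracted and its image contains $p$, so there is a rational curve through $p$.

Now let $\ell=0$. The results over $\mb C$ quoted below hold over $\kk$ by the Lefschetz principle. As in \cite{Sie18}, we use a resolution $\pi\colon Y\to X$ to which all local vector fields lift (\cite[Corollary 4.7]{GKK10}, \cite[Theorem 4.2]{GK14}). It comes with a generically bijective map $\pi^*T_X\to T_Y$. Choose a birational morphism $\mu\colon Y'\to Y$ with $Y'$ smooth and projective, such that the maximal rationally connected fibration is a morphism $\psi\colon Y'\to Z$ to a smooth projective variety.

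Suppose that $e=\dim Z>0$. Then $Z$ is not uniruled \cite{GHS03}, so $K_Z$ is pseudo-effective \cite{BDPP13}. Put $K=\mu_*\psi^*K_Z$; then $\mu^*K$ is pseudo-effective. Since $\mu$ is an isomorphism outside a subset of codimension two in $Y$, pulling back forms gives a nonzero map $\mc O_Y(K)\to\Omega_Y^e$. Let $C\subseteq Y'$ be a general complete intersection curve of sufficiently ample divisors through a point over $p$. Then $\mu^*K\cdot C\geq0$. On the other hand, $\mu^*T_Y|_C$ is ample by Lemma~\ref{positive}, and its $e$-th exterior power has a nonzero map to $\mc O_C(-\mu^*K)$. This is a contradiction.

So $Y'$ is rationally connected. By \cite[IV.3.9]{Kol96}, some rational curve on $Y'$ joins a point over $p$ to a point not over $p$.
\end{proof}

\begin{notation}\label{surface}
Let $\mb P^1\times B^\circ\to X$ be a family over a smooth curve, and let $B$ be the smooth completion of $B^\circ$. By blowing up points of $\mb P^1\times B$ over $B\setminus B^\circ$, we obtain a smooth projective surface $S\to B$ and a morphism $g\colon S\to X$. We write $E_0$ and $E_\infty$ for the sections given by $0$ and $\infty$.
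\end{notation}

The next argument is familiar from the construction of the nef reduction \cite{BCE02}.

\begin{lemma}\label{degree}
Every based map $f$ has $\deg f^*L>0$.
\end{lemma}
\begin{proof}
Suppose that $\deg f^*L=0$. We may assume that $f(\infty)\notin\Sigma$. Since $\mc E_f$ is ample, Lemma~\ref{deform}(2) with $D=D_0$ gives a family of maps of degree zero that send $0$ to $p$, and whose values at $\infty$ cover a dense open set $U$.

There is an irreducible curve $\Gamma$ meeting $U$ with $L\cdot\Gamma>0$. Indeed, take a projective birational model over $X$. On it, a curve of positive $L$-degree is a component of a complete intersection curve of very ample divisors. As $L$ is nef, a general complete intersection of the same type has positive degree too.

Choose a one-parameter subfamily with $g(E_\infty)=\Gamma$. The nef class $g^*L$ has degree zero on $E_0$ and on the fibers of $S\to B$, and hence on every component of a fiber. These curves generate $N_1(S)$. So $g^*L\cdot E_\infty=0$, a contradiction.
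\end{proof}

Let $d>0$ be the least value of $\deg f^*L$ on based maps, and call a based map of degree $d$ \emph{minimal}. A minimal map is birational onto its image.

\begin{lemma}\label{families}
In Notation~\ref{surface}, suppose that the family consists of minimal maps.
\begin{enumerate}
\item Each fiber of $S\to B$ has exactly one component of positive degree, its \emph{main component}. This component has multiplicity one and degree $d$, and its image contains $p$. The image of any other component either equals $\{p\}$ or misses $p$.
\item The other components can be blown down by a morphism $h\colon S\to S'$ to a $\mb P^1$-bundle over $B$.
\item If $\dim g(S)=2$, then $g^*L\cdot E_\infty>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A fiber is a connected union of smooth rational curves. It has total degree $d$, and its image contains $p$. So some component is not contracted and passes through $p$. Every such component has degree at least $d$. As $L$ is nef, (1) follows.

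A fiber has $K_S$-degree $-2$. In a reducible fiber, the multiplicities of the $(-1)$-curves therefore add up to at least two. One of these curves is not the main component, and we contract it. Repeating this gives (2).

For (3), put $E_0'=h(E_0)$ and $E_\infty'=h(E_\infty)$. The curve $h^{-1}(E_0')$ is connected, so by (1) it is contracted to $p$. The intersection form on the curves contracted by the generically finite morphism $g$ is negative definite. Thus $(E_0')^2=(h^*E_0')^2<0$. Since $g^*L$ has degree zero on the $h$-exceptional curves, $g^*L\equiv h^*L'$ for some class $L'$. This class has degree $d$ on a fiber and degree $0$ on $E_0'$. Also $E_\infty'-E_0'$ is numerically a multiple of a fiber. If $L'\cdot E_\infty'=0$, this multiple is zero, and then $(E_0')^2=E_0'\cdot E_\infty'\geq0$, a contradiction.
\end{proof}

\begin{proposition}\label{avoid}
Let $f$ be minimal.
\begin{enumerate}
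\item The curve $f(\mb P^1)$ is disjoint from $\Sigma$.
\item Evaluation at $\infty$, on the space of maps that send $0$ to $p$, is smooth at $f$.
\item No curve of $L$-degree zero passes through a point of $f(\mb P^1)\setminus\{p\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma$ be either the point $f(\infty)$ or an irreducible curve through $f(\infty)$ with $L\cdot\Gamma=0$. Let $H_\Gamma$ be the space of maps that send $0$ to $p$ and $\infty$ into $\Gamma$. We claim that
\begin{equation}\label{bound}\tag{3.1}
\dim_fH_\Gamma\leq1.
\end{equation}
The minimal maps in $H_\Gamma$ with the same image as $f$ have the form $f\circ\alpha$ with $\alpha\in\on{Aut}(\mb P^1)$. There are only finitely many possibilities for $\alpha(0)$ and $\alpha(\infty)$, so these maps form a set of dimension one. If \eqref{bound} failed, there would be a one-parameter family in $H_\Gamma$ through $f$ with $\dim g(S)=2$. Since $g(E_\infty)\subseteq\Gamma$, this contradicts Lemma~\ref{families}(3).

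(1) Suppose that $f(\mb P^1)$ meets $\Sigma$. After a reparametrization fixing $0$, we can write $\{0,\infty\}=\{a,b\}$ with $f(a)\in\Sigma$ and $f(b)\notin\Sigma$. By Lemmas~\ref{positive} and~\ref{deform},
\[
\dim_fH(f,b)\geq\chi(\mc E_f(-1))=\deg\mc E_f\geq n.
\]
Evaluation at $a$ maps $H(f,b)$ to $\Sigma$, which has dimension at most $n-2$. The fiber through $f$ thus has dimension at least two at $f$. Its members agree with $f$ at $0$ and $\infty$, which contradicts \eqref{bound}.

(2) By (1), $f^*T_X=\mc E_f$ is ample, so $H^1(f^*T_X(-2))=0$. Hence the evaluation is smooth at $f$, of relative dimension $h^0(f^*T_X(-2))$. This number is positive, because $df\neq0$.

(3) Otherwise we may assume that such a curve $\Gamma$ contains $f(\infty)$. The proof of (2) then gives $\dim_fH_\Gamma\geq2$, contrary to \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first show that in Lemma~\ref{families} the morphism $g$ factors through $S'$. Let $\Theta$ be a one-dimensional fiber of $h$. It is connected, it meets a main component, and either $g(\Theta)=\{p\}$ or $p\notin g(\Theta)$. In the second case $g(\Theta)$ is also a point, by Proposition~\ref{avoid}(3) applied to the main component. So $g$ descends to $S'$. Every fiber of $S'\to B$, marked by its point on $E_0'$, then gives a minimal map.

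Let $f$ be minimal, let $\beta\in N_1(X)$ be its class, and let $\Gamma$ be any irreducible curve through $f(\infty)$. By Proposition~\ref{avoid}(2), $f$ belongs to a one-parameter family of minimal maps with $g(E_\infty)=\Gamma$. On $S'$, the section $E_0'$ is contracted and $E_\infty'-E_0'$ is numerically a multiple of a fiber. We conclude that
\begin{enumerate}[label={\upshape(\alph*)}]
\item every point of $\Gamma$ lies on the image of a minimal map of class $\beta$;
\item the class of $\Gamma$ is a multiple of $\beta$.
\end{enumerate}
Any two points of $X$ lie on an irreducible curve. So by (a), the minimal maps of class $\beta$ cover $X$, and $X$ is smooth by Proposition~\ref{avoid}(1). Moreover, every irreducible curve meets the image of such a map at a point other than $p$. By (b), $\dim N_1(X)=1$.

It follows that $L$ is ample. Indeed, let $Z\subseteq X$ be a subvariety of dimension $r>0$, and let $D$ be the complement of an affine open set meeting $Z$. Then $D$ is a divisor, and $D|_Z$ is effective and nonzero. We have $D\equiv aL$, where $a>0$ because $D$ is positive on the curves that meet the open set. Hence $L^r\cdot Z=a^{-1}L^{r-1}\cdot D|_Z>0$ by induction on $r$. The Nakai--Moishezon criterion for proper varieties \cite{Kle66} now applies.

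Since $-K_X\cdot\beta>0$, the variety $X$ is Fano. By \cite[Proposition 4.8(1)]{FM21}, a smooth Fano variety over an algebraically closed field with $\vep(T_X,p)>0$ at some point is isomorphic to $\mb P^n$.
\end{proof}

\section{A formula and some examples}

\begin{proposition}\label{formula}
Let $X$ be a smooth proper toric variety with $n\geq2$. If $p\notin T$, or if $X$ has a nontrivial nef line bundle, then $\vep(T_X,p)=\min_\rho\vep(D_\rho,p)$.
\end{proposition}
\begin{proof}
We argue as in \cite[Proposition 3.1]{Cha22}. Both sides equal $1$ on $\mb P^n$, so assume that $X\not\simeq\mb P^n$. Let $\delta$ be the right-hand side. The surjection $\bigoplus_\rho\mc O_X(D_\rho)\to T_X$ and Theorem~\ref{thm1} give $\delta\leq\vep(T_X,p)\leq0$. This settles the case $\delta=0$.

If $\delta<0$, then $\delta$ is computed by curves $C\ni p$ with $D_\rho\cdot C<0$ for some $\rho$. Such a curve lies in $D_\rho$, where $T_X$ surjects onto the normal bundle $\mc O_{D_\rho}(D_\rho)$. Hence $\overline\mu_{\min}(\nu^*T_X)\leq D_\rho\cdot C$, and $\vep(T_X,p)\leq\delta$.
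\end{proof}

\begin{example}\label{wild}
Let $\ell>0$, let $q$ be a positive multiple of $\ell$, and let $n\geq2$. Consider $X=\mb P(1,q-1,q,\dots,q)$ with coordinates $x,y,z_1,\dots,z_{n-1}$. The divisor $D=\{x=0\}$ is $\mb Q$-Cartier and ample. Its complement is $\mb A^n$, with coordinates $s=y/x^{q-1}$ and $t_j=z_j/x^q$. We examine the fields $\partial_s,\partial_{t_1},\dots,\partial_{t_{n-1}}$ along $D$.

The ring of the chart $z_i\neq0$ is generated by
\[
a=1/t_i,\qquad b=s^q/t_i^{q-1},\qquad c=s/t_i,\qquad t_j/t_i\quad(j\neq i),
\]
with the relation $ab=c^q$. In particular $X$ is singular. The fields $t_i\partial_{t_j}$ preserve this ring for all $j$. So does $t_i\partial_s$, since it sends $c$ to $1$ and kills the other generators; for $b$ this uses $q=0$ in $\kk$. On this chart our $n$ fields are therefore divisible by $1/t_i$, whose divisor is $qD$.

The ring of the chart $y\neq0$ is spanned by the monomials $s^{-e}t^\alpha$ with $\alpha\in\mb Z_{\geq0}^{n-1}$ and $q|\alpha|\leq(q-1)e$. It is preserved by $s\partial_s$ and by each $s\partial_{t_j}$. So here the fields are divisible by $1/s$, whose divisor is $(q-1)D$.

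Let $\nu$ be the normalization of a curve $C$ through a point $p\in\mb A^n$. Our fields give a generically bijective map
\[
\mc O(\lceil(q-1)\nu^*D\rceil)^{\oplus n}\to\mc E_\nu.
\]
Hence $\overline\mu_{\min}(\nu^*T_X)\geq(q-1)D\cdot C$, and $\vep(T_X,p)\geq(q-1)\vep(D,p)>0$. Here $\vep(D,p)$ is the classical Seshadri constant of the ample $\mb Q$-divisor $D$.
\end{example}

\begin{example}\label{1123}
Let $X=\mb P(1,1,2,3)$, with ray generators $e_1,e_2,e_3$ and $u=(-1,-2,-3)$. It is smooth in codimension two, and so tame in every characteristic. Since $-e_3=\frac13(u+e_1+2e_2)$, Lemma~\ref{roots}(1) gives $R(-e_3)=\emptyset$. By Proposition~\ref{obstruction}(1), $\vep(T_X,1)\leq0$, where $1\in T$ is the identity. Equality holds because global vector fields generate $T_X$ on $T$.

This fan satisfies Chang's condition $(\dagger)$, which requires every linear relation with positive coefficients among the ray generators to involve at least $n+1$ of them. Thus, contrary to \cite[Theorem 1.12]{Cha22}, that condition does not imply $\vep(T_X,1)>0$ for singular $X$. The proof of \cite[Proposition 1.11]{Cha22} equates $\overline\mu_{\min}(\nu^*\mc O_X(D_\rho))$ with $D_\rho\cdot C$. The first number is the degree of $\nu^*\mc O_X(D_\rho)$ modulo torsion, and it can be smaller when $C$ passes through a point where $D_\rho$ is not Cartier.
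\end{example}

Chang's question \cite[Question 3.6]{Cha22} is whether a smooth complete fan other than that of $\mb P^n$ can satisfy $(\dagger)$. Our methods restrict such a fan as follows.

\begin{proposition}\label{remaining}
Let $X=X(\Delta)\not\simeq\mb P^n$ be smooth and proper. Suppose that $\Delta$ satisfies $(\dagger)$ or that $\vep(T_X,1)>0$. Then $X$ has no nontrivial nef line bundle, no $D_\rho$ is big, and the Picard number $\varrho$ of $X$ is at least $(n+3)/2$.
\end{proposition}
\begin{proof}
Under either assumption, $R(x)\cup R(-x)$ spans $N_\mb R$ for all $x\neq0$. For the second this is Proposition~\ref{obstruction}(1). For the first, this set contains the support of a minimal positive relation, and such a relation with $k$ terms spans a space of dimension $k-1$. So the first claim follows from Theorem~\ref{combinatoric}.

For a ray generator $v$, the set $A_v=\{v\}\cup G(\sigma(-v))$ has $n+1$ elements. If $u\neq v$, $u\in A_v$ and $v\in A_u$, then $-u-v\in\sigma(-u)\cap\sigma(-v)$, and so
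\[
A_u=\{u,v\}\cup G(\sigma(-u-v))=A_v.
\]
Call $u$ and $v$ equivalent if $A_u=A_v$. By Lemma~\ref{recognition}, for each $v$ there is a $u\in A_v$ with $v\notin A_u$. Thus some positive relation omits $v$. The divisor of $v$ is then not big, since bigness would give a linear form positive on all the other generators.

This set $A_u$ is disjoint from the whole equivalence class of $v$. As there are $r=n+\varrho$ generators, each class has at most $\varrho-1$ elements. Now count the ordered pairs $(u,v)$ with $u\in A_v$. Two inequivalent generators contribute at most one such pair, so
\[
r(n+1)\leq\tfrac12\big(r^2+r(\varrho-1)\big).
\]
This says that $2\varrho\geq n+3$.
\end{proof}

We close with the statement that would complete the results above.

\begin{question}
Let $X$ be a normal proper variety in characteristic zero, with $\vep(T_X,p)>0$ at some point $p$. Is $X\simeq\mb P^n$, with no assumption on $p$ or on the nef cone?
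\end{question}

\begin{thebibliography}{BDPP13}

\bibitem[Art69]{Art69} M. Artin, \emph{Algebraization of formal moduli. I}, in: Global Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem[Bat91]{Bat91} V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem[BCE+02]{BCE02} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg and L. Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[BM16]{BM16} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation Theory in Algebraic Geometry, Springer, 2016, 21--51.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

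\bibitem[Cha22]{Cha22} C.-W. Chang, \emph{The Seshadri constants of tangent sheaves on toric varieties}, arXiv:2211.17172.

\bibitem[CLS11]{CLS11} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem[Dem70]{Dem70} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 507--588.

\bibitem[FP05]{FP05} O. Fujino and S. Payne, \emph{Smooth complete toric threefolds with no nontrivial nef line bundles}, Proc. Japan Acad. Ser. A 81 (2005), 174--179.

\bibitem[FS26]{FS26} O. Fujino and H. Sato, \emph{Characteristic-free characterizations of projective space for smooth toric varieties}, arXiv:2609.03282.

\bibitem[FM21]{FM21} M. Fulger and T. Murayama, \emph{Seshadri constants for vector bundles}, J. Pure Appl. Algebra 225 (2021), 106559.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

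\bibitem[GK14]{GK14} P. Graf and S. Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. 19 (2014), 815--830.

\bibitem[GKK10]{GKK10} D. Greb, S. Kebekus and S. Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. 146 (2010), 193--219.

\bibitem[Har71]{Har71} R. Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. 43 (1971), 73--89.

\bibitem[Kle66]{Kle66} S. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. 84 (1966), 293--344.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[Mat82]{Mat82} H. Matsumura, \emph{Integrable derivations}, Nagoya Math. J. 87 (1982), 227--245.

\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, in: Algebraic Geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. 46, Part 1, 1987, 245--268.

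\bibitem[Mor79]{Mor79} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem[Sie18]{Sie18} P. Sieder, \emph{Varieties with ample tangent sheaves}, Manuscripta Math. 157 (2018); arXiv:1704.00218.

\bibitem[Wu22]{Wu22} K.-Y. Wu, \emph{Toric varieties with ample tangent bundle}, arXiv:2210.01366.

\end{thebibliography}
\end{document}
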